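\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}
\title{A short construction of Chi's Einstein metrics\\ with $\mathbb{S}^{4m+3}$ as principal orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~Chi's theorems on $Sp(m+1)U(1)$-invariant Ricci-flat and negative Einstein metrics on $\mathbb{R}^{4m+4}$ and on an $\mathbb{R}^4$-bundle over $\mathbb{HP}^m$, including their asymptotics and holonomy. In a suitable time variable, the two squashing ratios of the principal orbit are damped oscillators with a common damping coefficient. A lower bound for this coefficient gives completeness. One decreasing energy then leads to the asymptotically conical (AC), asymptotically locally conical (ALC) and asymptotically hyperbolic (AH) limits. No computer algebra and no earlier global existence result is used.
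\end{abstract}

\tableofcontents

\section{Introduction}
A metric is \emph{Einstein} when its Ricci tensor is a constant multiple of it. It has \emph{cohomogeneity one} when some group of isometries has a hypersurface as an orbit, and the Einstein condition is then an ordinary differential equation. This article concerns the group $G=Sp(m+1)U(1)$, $m\geq 1$, and two manifolds on which it acts with principal orbit $\mathbb{S}^{4m+3}$. They are $\mathbb{R}^{4m+4}=\mathbb{H}^{m+1}$ and the $\mathbb{R}^4$-bundle $M=\mathbb{S}^{4m+3}\times_{Sp(1)}\mathbb{H}$ over $\mathbb{HP}^m$.

Complete Einstein metrics on these spaces with a larger symmetry group were found in \cite{BB,BS,GPP,Bohm}; see also \cite{Wink}. For $m=1$, $G$-invariant ALC metrics of holonomy $\spin(7)$ were found in \cite{CGLP1,CGLP2} and studied further in \cite{Baz}. Chi \cite{Chi} placed such examples in two-parameter families, and later extended his method to Ricci solitons \cite{ChiSol,ChiLine}. We reprove the main results of \cite{Chi}, which are the three theorems below. Put
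$$\Sigma=\{s=(s_1,s_2,s_3)\in\mathbb{S}^2\mid s_1,s_2,s_3\geq 0\}.$$

\begin{theorem}\label{thm:zeta}
The manifold $M$ carries a continuous family $\{\zeta_s\mid s\in\Sigma,\ s_1>0\}$ of smooth complete $G$-invariant Einstein metrics with the following properties.
\begin{enumerate}
\item If $s_3=0$, then $\zeta_s$ is Ricci-flat. It is AC for $s_2=0$ and ALC for $s_2>0$. Its holonomy is $\spin(7)$ for $m=1$ and $SO(4m+4)$ for $m>1$.
\item If $s_3>0$, then $\zeta_s$ is negative Einstein and AH.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gamma}
The manifold $\mathbb{R}^{4m+4}$ carries a continuous family $\{\gamma_s\mid s\in\Sigma\}$ of smooth complete $G$-invariant Einstein metrics with the following properties.
\begin{enumerate}
\item If $s_3=0$, then $\gamma_s$ is Ricci-flat. It is AC for $s_2=0$ and ALC for $s_2>0$. Its holonomy is $\spin(7)$ if $m=1$ and $s=\big(\frac{1}{\sqrt5},\frac{2}{\sqrt5},0\big)$, and $SO(4m+4)$ in all other cases.
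\item If $s_3>0$, then $\gamma_s$ is negative Einstein and AH. The metric $\gamma_{(0,0,1)}$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Gamma}
For some $\epsilon>0$, there is a continuous family $\{\Gamma_s\mid s\in[0,\epsilon)\}$ of $G$-invariant Einstein metrics on $\mathbb{R}^{4m+4}$, each with a conical singularity at the origin and complete at infinity.
\begin{enumerate}
\item $\Gamma_0$ is Ricci-flat and ALC. Its holonomy is $\spin(7)$ for $m=1$ and $SO(4m+4)$ for $m>1$.
\item If $s>0$, then $\Gamma_s$ is negative Einstein and AH.
\end{enumerate}
\end{theorem}

The holonomy of the two AC metrics for $m>1$ is a small addition to \cite{Chi}. The parameters $s_i$ have the same roles as there, and we normalize them in \eqref{eq:param}. The count of parallel spinors in \cite[Theorem 1.4]{Chi} follows from these theorems and \cite{Hitchin,Wang}.

The proof in \cite{Chi} rescales time by the mean curvature of the orbits and diagonalizes several $6\times 6$ matrices by computer. B\"ohm's monotone functional diverges along the ALC solutions. Their limits are therefore found by a case analysis on sign changes, together with a sink computation and the earlier theory for two summands. We rescale time by one of the radii of the orbit instead. The linearizations become block triangular, and global existence follows from the single estimate \eqref{eq:damping}. The main new ingredient is the energy \eqref{eq:energy}, which converges along every solution considered. It replaces the case analysis, the sink computation and the appeal to two summands. The holonomy is read off from one Killing field.

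Several ideas are borrowed. The inequalities in Lemma \ref{lem:invariant}, in particular the barrier $w\geq0$, are those of Chi's invariant set \cite{Chi,ChiSol} in other variables; only their verification is different. Lyapunov functions for the ratio of two radii were used in the case of two summands by Wink \cite{Wink}, following B\"ohm \cite{Bohm}. Our energy adapts this idea to a potential that changes with a third radius. The parity argument at conformal infinity is that of Fefferman and Graham \cite{FG}. The first order $\spin(7)$ equations are due to Cveti\v{c}, Gibbons, L\"u and Pope \cite{CGLP1,CGLP2}, and we rederive them.

All metrics below have the form \eqref{eq:metric}, with three radii $a,b,c$ depending on a distance function $t$. We prove the asymptotic statements in the following explicit form.

\begin{definition}
The metric is \emph{AC} if $a/t$, $b/t$, $c/t$ have finite positive limits as $t\to\infty$. It is \emph{ALC} if $a$, $b/t$, $c/t$ have finite positive limits. It is \emph{AH} if, after a homothety, $\rho^2g$ extends to a smooth metric on the boundary $\rho=0$, where $\rho=e^{-t}$.
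\end{definition}

Thus an AC metric is $1+o(1)$ times a cone over $\mathbb{S}^{4m+3}$. An ALC metric is $1+o(1)$ times a circle bundle, with fibers of constant length, over a cone over $\mathbb{CP}^{2m+1}$.

Section \ref{sec:eq} derives the two oscillators. Section \ref{sec:crit} constructs the metrics near $t=0$, and Section \ref{sec:inv} proves completeness. Section \ref{sec:asym} treats the asymptotics and Section \ref{sec:hol} the holonomy.

\section{Einstein Equation}\label{sec:eq}
Put $n=4m+3$ and $(d_1,d_2,d_3)=(1,2,4m)$. The group $G$ acts on $\mathbb{S}^n\subset\mathbb{H}^{m+1}$ by $(A,z)\cdot q=Aq\bar z$. Write the round metric as $\sigma_1^2+\sigma_2^2+\sigma_3^2+g_H$, where the $\sigma_i$ are dual to the three Hopf vector fields, $\sigma_1$ belongs to $U(1)$, and $g_H$ is pulled back from $\mathbb{HP}^m$. With suitable signs,
\begin{equation}\label{eq:structure}
d\sigma_i=2(\sigma_j\wedge\sigma_l+\omega_i)\qquad\text{for $(i,j,l)$ cyclic},
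\end{equation}
where the $\omega_i$ are the horizontal parts of the three K\"ahler forms of $\mathbb{H}^{m+1}$. The isotropy representation has three irreducible summands of dimensions $d_i$, and only the first is trivial. On $N=(0,\infty)\times\mathbb{S}^n$ we consider
\begin{equation}\label{eq:metric}
g=dt^2+a^2\sigma_1^2+b^2(\sigma_2^2+\sigma_3^2)+c^2g_H .
\end{equation}
The \emph{squashing ratios} are $x=a/b$ and $y=b^2/c^2$. By \cite{Ziller}, the orbits have Ricci eigenvalues $R_i/b^2$ and scalar curvature $R/b^2$, where
\begin{equation}\label{eq:R}
\begin{gathered}
R_1=x^2(2+4my^2),\qquad R_2=4-2x^2+4my^2,\qquad R_3=y\big(4m+8-(4+2x^2)y\big),\\
R=\textstyle\sum d_iR_i=8-2x^2+16m(m+2)y-4m(2+x^2)y^2 .
\end{gathered}
\end{equation}
Their principal curvatures are $(h_1,h_2,h_3)=(\dot a/a,\dot b/b,\dot c/c)$. By \cite{EW}, the equation $\ricci(g)=-n\lambda g$ is equivalent to
\begin{equation}\label{eq:einstein}
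\dot h_i=-\Big(\sum d_jh_j\Big)h_i+\frac{R_i}{b^2}+n\lambda,\qquad
\Big(\sum d_ih_i\Big)^2-\sum d_ih_i^2=\frac{R}{b^2}+n(n-1)\lambda .
\end{equation}

Let $'$ denote the derivative in the variable $\eta$ defined by $d\eta=dt/b$, and put
$$X_i=bh_i,\qquad \mu=\lambda b^2,\qquad D=X_1+X_2+4mX_3 .$$
Then \eqref{eq:einstein} becomes the polynomial system
\begin{equation}\label{eq:system}
X_i'=-DX_i+R_i+n\mu,\qquad x'=x(X_1-X_2),\qquad y'=2y(X_2-X_3),\qquad \mu'=2X_2\mu
\end{equation}
on $\mathbb{R}^6$, with the conservation law
\begin{equation}\label{eq:constraint}
2X_2^2+4m(4m-1)X_3^2+4X_1X_2+8mX_1X_3+16mX_2X_3=R+n(n-1)\mu .
\end{equation}
The left side equals $2D^2-(X_1+4mX_3)^2-X_1^2-4mX_3^2$. Hence
\begin{equation}\label{eq:D}
2D^2\geq R\qquad\text{if }\mu\geq0 .
\end{equation}
The conditions $x>0$, $y>0$, $\mu\geq0$ are preserved by the flow. An integral curve that satisfies them and \eqref{eq:constraint} gives an Einstein metric, unique up to homothety, through $b'=X_2b$, $dt=b\,d\eta$, $a=xb$ and $c=b/\sqrt y$.

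Finally put $u=X_2-X_1$, $v=X_2-X_3$ and $k=2-x^2$. Subtracting the equations for the $X_i$ removes $\mu$ and leaves two oscillators with damping $D$:
\begin{align}
x'&=-xu, & u'&=-Du+4(1-x^2)(1+my^2),\label{eq:osc1}\\
y'&=2yv, & v'&=-Dv+(1-y)F,\qquad F=2k(1+y)-(4m+8)y.\label{eq:osc2}
\end{align}
In particular, the affine subspaces $\{x=1,u=0\}$, $\{y=1,v=0\}$ and $\{\mu=0\}$ are invariant.

\section{Critical Points}\label{sec:crit}
In the coordinates $(X_1,X_2,X_3,x,y,\mu)$, we use the critical points
$$P_0=(1,1,0,1,0,0),\qquad P_1=(1,1,1,1,1,0),\qquad P_2=\Big(\kappa,\kappa,\kappa,1,\frac{1}{2m+3},0\Big),$$
where $\kappa>0$ is given by $(n-1)\kappa^2=2+4m(2m+3)^{-2}$. Note that $\kappa<1$. The point $P_1$ represents flat space, and $P_2$ represents the cone over Jensen's Einstein sphere.

\begin{lemma}\label{lem:linear}
The three points are hyperbolic. At $P_0$ and $P_1$, the unstable subspace has $(\delta y,\delta x,\delta\mu)$ as coordinates, and the linearization acts on it as $2\,\id$. At $P_2$, the unstable subspace has $(\delta x,\delta\mu)$ as coordinates.
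\end{lemma}
\begin{proof}
Order the variables as $(x,u,\mu,y,X_3,X_2)$ at $P_0$ and as $(x,u,\mu,y,v,X_2)$ at $P_1$ and $P_2$. At each point,
$$\delta x''+D\,\delta x'=8(1+my^2)\,\delta x,\qquad \delta\mu'=2X_2\,\delta\mu .$$
The first equation has one positive and one negative exponent. They are $2,-4$ at $P_0$ and $2,-4m-4$ at $P_1$. With dots denoting terms in earlier variables, the remaining equations are
\begin{align*}
P_0:&\quad \delta y'=2\,\delta y, && \delta X_3'=-2\,\delta X_3+\cdots,\quad \delta X_2'=-4\,\delta X_2+\cdots,\\
P_1:&\quad \delta y''+D\,\delta y'=8(1+m)\,\delta y, && \delta X_2'=-2D\,\delta X_2+\cdots,\\
P_2:&\quad \delta y''+D\,\delta y'=-4(1-y)\,\delta y+\cdots, && \delta X_2'=-2D\,\delta X_2+\cdots.
\end{align*}
The $y$-block has exponents $2,-4m-4$ at $P_1$ and is stable at $P_2$. At $P_0$ and $P_1$ the blocks of $x$, $y$ and $\mu$ do not interact. The lemma follows.
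\end{proof}

\begin{proposition}\label{prop:sign}
Along a curve that tends to some $P_i$ as $\eta\to-\infty$, the conservation law \eqref{eq:constraint} holds. Moreover, if $f$ is bounded near $-\infty$ and $f'+Df>0$ on $(-\infty,\eta_0)$, then $f>0$ on $(-\infty,\eta_0)$.
\end{proposition}
\begin{proof}
Since $D(P_i)>0$, the factor $\exp\int D\,d\eta$ tends to $0$ as $\eta\to-\infty$. So $f\exp\int D\,d\eta$ increases from $0$. The difference $\mathcal C$ of the two sides of \eqref{eq:constraint} satisfies $\mathcal C'=-2D\mathcal C$, as one checks using $R'=2uR_1+8mvR_3$. So $\mathcal C\exp\int 2D\,d\eta$ is constant, and the constant is $0$.
\end{proof}

\subsection{$P_0$ and $P_1$}
We use two classical facts. The local unstable manifold of a hyperbolic zero of an analytic vector field is analytic \cite[Chapter 13]{CL}. By Poincar\'e's theorem, an analytic vector field with linear part $2\,\id$ is linear in suitable analytic coordinates \cite[\S24]{Arnold}.

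By Lemma \ref{lem:linear}, each $s\in\mathbb{R}^3$ therefore determines unique curves $\zeta_s$ and $\gamma_s$ that emanate from $P_0$ and $P_1$ respectively and satisfy
\begin{equation}\label{eq:param}
\zeta_s:\ (y,1-x,\mu)=se^{2\eta}+O(e^{4\eta}),\qquad
\gamma_s:\ (1-y,1-x,\mu)=se^{2\eta}+O(e^{4\eta}).
\end{equation}
Near $\eta=-\infty$ they are convergent power series in the entries of $se^{2\eta}$. Shifting $\eta$ multiplies $s$ by a positive constant, so distinct points of $\Sigma$ give distinct curves. We take $s\in\Sigma$, with $s_1>0$ for $\zeta_s$. The same construction can be made inside the three invariant subspaces. By uniqueness, $x\equiv1$ if $s_2=0$, $\mu\equiv0$ if $s_3=0$, and $y\equiv1$ along $\gamma_s$ if $s_1=0$.

\begin{lemma}\label{lem:smooth}
Normalize $b$ by $be^{-\eta}\to1$ as $\eta\to-\infty$. Then $\zeta_s$ and $\gamma_s$ define smooth metrics with $\lambda=s_3$ near the zero section of $M$ and near the origin of $\mathbb{R}^{4m+4}$ respectively. They depend continuously on $s$.
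\end{lemma}
\begin{proof}
Clearly $\lambda=\lim\mu/b^2=s_3$. Put $r=e^\eta$. From $b'=X_2b$ and $t=\int_{-\infty}^\eta b\,d\eta$, both $b/r$ and $t/r$ are analytic in $(r^2,s)$ and equal $1$ at $r=0$. Hence $r^2$, $a/t$ and $b/t$ are analytic in $(t^2,s)$, and the last two equal $1$ at $t=0$. For $\gamma_s$ the same is true of $c/t$. For $\zeta_s$, the equation $y'=2vy$ shows that $y/(s_1r^2)$ is analytic with value $1$ at $r=0$. So $c$ is analytic in $(t^2,s)$ for $s_1>0$, and $c(0)=s_1^{-1/2}$.

Identify $t$ with the norm on $\mathbb{H}^{m+1}$, or with the fiber norm on $M$. On both spaces $t^2$ and the forms $t^2\sigma_i$ are smooth, and
$$g=\Big(dt^2+t^2\sum\sigma_i^2+c^2g_H\Big)+\frac{a^2-t^2}{t^4}(t^2\sigma_1)^2+\frac{b^2-t^2}{t^4}\big((t^2\sigma_2)^2+(t^2\sigma_3)^2\big).$$
The last two terms are smooth and vanish at $t=0$. On $M$ the first term is a smooth connection metric. On $\mathbb{H}^{m+1}$ it is the flat metric plus $(c^2-t^2)t^{-4}$ times the polynomial tensor $t^4g_H$, which vanishes at the origin.
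\end{proof}

\subsection{$P_2$}
The local unstable manifold of $P_2$ is a graph over $(x,\mu)$. Its intersection with $\{x=1\}$ is the unstable curve of the subsystem $\{x=1,u=0\}$, so it is invariant. Fix a small $\delta>0$. For small $s\geq0$, let $\Gamma_s$ be the curve in this manifold with $(x,\mu)=(1-\delta,s)$ at $\eta=0$. Then $x<1$ for all $\eta\leq0$.

Set $b=1$ at $\eta=0$, so that $\lambda=s$. As $\eta\to-\infty$, the function $b$ decays exponentially, uniformly in $s$. So $t=\int_{-\infty}^\eta b\,d\eta$ is finite and continuous in $s$, and
$$(a,b,c)/t\to\kappa\big(1,1,\sqrt{2m+3}\big)\qquad\text{as }t\to0 .$$
Thus $\Gamma_s$ has a conical singularity at the origin, modeled on the cone over the Jensen sphere.

\section{Invariant Set}\label{sec:inv}
Let $\Theta$ be any of the curves $\zeta_s$, $\gamma_s$, $\Gamma_s$, extended to its maximal interval. Define
\begin{equation}\label{eq:w}
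w=2(1-y)-v,\qquad\text{so that}\qquad w'=(D-4y)v-(1-y)F .
\end{equation}

\begin{lemma}\label{lem:invariant}
The following hold along $\Theta$.
\begin{enumerate}
\item Either $x\equiv1$, or $x<1$ and $u>0$.
\item Either $y\equiv1$, or $y<1$ and $w>0$.
\item $D\geq\max\{k,4y\}\geq1$, and all $X_i$ are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Unless $x\equiv1$, we have $x<1$ near $\eta=-\infty$. As long as $x<1$, equation \eqref{eq:osc1} and Proposition \ref{prop:sign} give $u>0$, so $x$ decreases. This proves (1).

As long as $y\leq1$, we have $R\geq8-2x^2+36y$ by \eqref{eq:R}. Then \eqref{eq:D} shows that $D$ cannot vanish. It is positive initially, so
\begin{equation}\label{eq:damping}
D\geq\sqrt{4-x^2+18y}\geq\max\{k,4y\}.
\end{equation}

Suppose $y\not\equiv1$. Then $1-y$ and $w$ are positive near $\eta=-\infty$. At $P_0$ and $P_2$ their limits are positive, and at $P_1$ they are asymptotic to $s_1e^{2\eta}$ and $3s_1e^{2\eta}$. While both are positive, $(1-y)'=-2yv\geq-4(1-y)$. So at a first time where one of them vanishes, we must have $y<1$ and $w=0$. But there $v=2(1-y)$, and
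$$w'=(1-y)\big(2(D-k)+(4m-2k)y\big)>0$$
by \eqref{eq:damping} and $k<2$. This is impossible, which proves (2).

Now \eqref{eq:damping} holds throughout. Since $0<x,y\leq1$, all $R_i$ are positive. Proposition \ref{prop:sign} then gives $X_i>0$.
\end{proof}

\begin{lemma}\label{lem:complete}
The metric represented by $\Theta$ is defined for all $t>0$.
\end{lemma}
\begin{proof}
The radii $a,b,c$ increase, and $R$ is bounded. All terms on the left of \eqref{eq:constraint} are positive and $X_1\leq X_2$. Hence
\begin{equation}\label{eq:bound}
0<X_i\leq C\big(1+\sqrt\lambda\,b\big)
\end{equation}
for a constant $C$. So the $h_i=X_i/b$ are bounded for $t\geq t_0>0$. On a bounded interval $[t_0,t_1)$, the solution of \eqref{eq:einstein} therefore stays in a compact part of the region $a,b,c>0$, and it extends past $t_1$.
\end{proof}

Since $t$ is the distance to the singular orbit, $\zeta_s$ and $\gamma_s$ are complete, and $\Gamma_s$ is complete at infinity. Continuity in $s$ propagates from small $t$ to every compact set. For $\gamma_{(0,0,1)}$ we have $a=b=c$, and \eqref{eq:constraint} reads $\dot b^2=1+b^2$. So $b=\sinh t$ and the metric is hyperbolic.

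\section{Asymptotics}\label{sec:asym}
The force in \eqref{eq:osc2} depends on $x$ only through $k$, and $k$ is non-decreasing. Dividing the energy of this oscillator by $k$ makes that dependence harmless. Define
\begin{equation}\label{eq:energy}
E=\frac{v^2+(2m+4)\,y(2-y)}{k}+y^2-2\log y .
\end{equation}

\begin{proposition}\label{prop:energy}
Along $\Theta$ we have $E>0$ and $E'\leq-2v^2$. For $t\geq t_0>0$, the functions $u$, $v$ and $1/y$ are bounded.
\end{proposition}
\begin{proof}
Every term of $E$ is non-negative, and $y^2>0$. By \eqref{eq:osc2}, the numerator in \eqref{eq:energy} has derivative $-2Dv^2+4k(1-y^2)v$, while $(y^2-2\log y)'=-4(1-y^2)v$. Since $k'\geq0$ and $D\geq k$,
$$E'\leq-\frac{2D}{k}v^2\leq-2v^2 .$$
An upper bound for $E$ bounds $v$ and $1/y$. Finally, $u\geq0$ and $u'\leq-u+4(1+m)$.
\end{proof}

\subsection{Asymptotics for Ricci-flat Metrics}
\begin{lemma}\label{lem:flat}
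Let $\lambda=0$. If $x\equiv1$, the metric is AC and $\dot a=\dot b\to\kappa$. Otherwise it is ALC, $x\to0$, and $\dot b$ has a positive limit.
\end{lemma}
\begin{proof}
By \eqref{eq:bound} and Proposition \ref{prop:energy}, the forward orbit stays in a compact subset of $\{y>0\}$. Its $\omega$-limit set is therefore non-empty, connected and invariant. The monotone functions $E$ and $x$ are constant on this set. So $v=0$ and $xu=0$ there. By invariance, \eqref{eq:osc2} gives $(1-y)F=0$, and \eqref{eq:osc1} gives $x=1$ unless $x=0$. Hence $v\to0$, either $x\equiv1$ or $x\to0$, and $y$ converges to $1$ or to the zero of $F$.

Suppose $y\to1$ but $y\not\equiv1$. Eventually $F\leq4-8y<0$. Where $v\geq0$, the function $w$ is then increasing, by \eqref{eq:w} and $D\geq4y$. Where $v\leq0$, the function $1-y$ is non-decreasing. Hence the positive function
$$\min\{w,\,2(1-y)\}=2(1-y)-\max\{v,0\}$$
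is eventually non-decreasing, which contradicts $y\to1$. So either $y\equiv1$, or $y$ tends to the zero $k/(2m+4-k)$ of $F$, taken at the limiting value of $k$.

If $x\equiv1$, then $y\not\equiv1$ because $s\neq0$. So $y\to1/(2m+3)$. Since $u\equiv0$ and $v\to0$, the conservation law gives $X_i\to\kappa$. Thus $\dot a=\dot b=X_2\to\kappa$ and $\dot c=X_3/\sqrt y\to\kappa\sqrt{2m+3}$.

If $x\to0$, then $y$ tends to $y_\infty=1/(m+1)$, or $y\equiv y_\infty=1$. Since $D\geq1$,
\begin{equation}\label{eq:X1}
X_1'\leq-X_1+(4m+2)x^2 ,
\end{equation}
so $X_1\to0$. The conservation law now shows that $X_2$ and $X_3$ tend to the number $\kappa_0>0$ with $(4m+1)\kappa_0^2=4+4my_\infty^2$. Thus $\dot b\to\kappa_0$ and $\dot c\to\kappa_0/\sqrt{y_\infty}$. Moreover $x'/x\to-\kappa_0$, so $x^2$ is integrable at $\eta=\infty$. By \eqref{eq:X1}, so is $X_1=(\log a)'$. Hence $a$ increases to a finite limit.
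\end{proof}

The first case occurs exactly for $\zeta_{(1,0,0)}$ and $\gamma_{(1,0,0)}$. The limit $y_\infty=1$, which is the Fubini--Study metric on $\mathbb{CP}^{2m+1}$, occurs only for $\gamma_{(0,1,0)}$.

\subsection{Asymptotics for Negative Einstein Metrics}
\begin{lemma}\label{lem:AH}
If $\lambda>0$, the metric is AH.
\end{lemma}
\begin{proof}
Rescale so that $\lambda=1$. By \eqref{eq:einstein} we have $\sum d_ih_i\geq\sqrt{n(n-1)}$, so $ab^2c^{4m}=xy^{-2m}b^n$ grows at least exponentially in $t$. By Proposition \ref{prop:energy}, so does $b$, and the $h_i$ differ from each other by $O(1/b)$. The second equation in \eqref{eq:einstein} then gives $h_i=1+O(1/b)$. Put
$$\rho=e^{-t},\qquad \theta=\rho\frac{d}{d\rho},\qquad \phi=(\log\rho a,\ \log\rho b,\ \log\rho c),\qquad \psi=\theta\phi .$$
Then $\psi_i=1-h_i=O(1/b)$ is integrable in $t$. So $\phi$ has a limit at $\rho=0$, and consequently $\psi=O(\rho)$. Since
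$$\rho^2g=d\rho^2+e^{2\phi_1}\sigma_1^2+e^{2\phi_2}(\sigma_2^2+\sigma_3^2)+e^{2\phi_3}g_H ,$$
it remains to show that $\phi$ is smooth at $\rho=0$.

With $\bar\psi=\sum d_i\psi_i$, the equations \eqref{eq:einstein} read
$$\theta\psi_i=n\psi_i+\bar\psi-\bar\psi\psi_i+R_i/b^2,\qquad 2(n-1)\bar\psi=\bar\psi^2-\sum d_i\psi_i^2-R/b^2 .$$
Use the second to remove the linear term $\bar\psi$ from the first. This gives
\begin{equation}\label{eq:fuchs}
(\theta-n)\psi=Q(\psi)+\rho^2S(\phi),
\end{equation}
where $Q$ is homogeneous quadratic and $S$ is smooth.

We claim that for each integer $j\geq0$ we have $\psi=p_j(\rho)+O(\rho^{j+1/2})$, where $p_j$ is a polynomial with no constant term and no odd power below $\rho^n$. For $j=0$ take $p_0=0$. Assume the claim for $j$. Integration gives an expansion of $\phi$ with the same error and no odd power below $\rho^n$. As $\psi$ and $p_j$ are $O(\rho)$, the right side of \eqref{eq:fuchs} is a polynomial plus $O(\rho^{j+3/2})$. This polynomial has no constant term and no odd power below $\rho^{n+2}$. Because $n$ is odd, it does not contain $\rho^n$, and $\theta-n$ can be inverted on each of its monomials. Every solution of $(\theta-n)f=O(\rho^{j+3/2})$ is a multiple of $\rho^n$ plus $O(\rho^{j+3/2})$. This proves the claim for $j+1$.

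So $\phi$ and $\psi$ have asymptotic power series at $\rho=0$. By \eqref{eq:fuchs}, each $\theta^l\phi$ is a smooth function of $(\rho,\phi,\psi)$ and has such a series too. Integration shows that it is obtained by applying $\theta^l$ termwise. Hence every derivative of $\phi$ in $\rho$ has a limit at $\rho=0$.
\end{proof}

\section{Relation to Special Holonomy}\label{sec:hol}
Let $g$ be one of the Ricci-flat metrics above. It is real analytic, so its holonomy can be computed on the simply connected open set $N$ \cite[Chapter II, \S10]{KN}. We use two standard results, neither of which needs completeness.
\begin{itemize}
\item The holonomy representation of a simply connected manifold is the sum of a trivial part and non-trivial irreducible summands, uniquely up to order \cite[Chapter IV, \S5]{KN}.
\item By Berger's classification, an irreducible simply connected Ricci-flat manifold of dimension $4m+4$ has holonomy $SO(4m+4)$, $SU(2m+2)$, $Sp(m+1)$, or, if $m=1$, $\spin(7)$ \cite[Chapter 3]{Joyce}.
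\end{itemize}

Let $(e^0,e^1,e^2,e^3)=(dt,a\sigma_1,b\sigma_2,b\sigma_3)$, with dual vectors $e_i$. The Killing field $Z=ae_1$ generates $U(1)$. By \eqref{eq:structure}, its covariant derivative is the 2-form
\begin{equation}\label{eq:killing}
\nabla Z=\tfrac12d(a^2\sigma_1)=\dot a\,e^{01}+x^2e^{23}+x^2y\,(c^2\omega_1).
\end{equation}
As a skew endomorphism, it has rotation angles $\dot a$, $x^2$, and $x^2y$ repeated $2m$ times.

\subsection{Reducible and K\"ahler Holonomy}
\begin{lemma}\label{lem:generic}
The holonomy of $g$ is $SO(4m+4)$, or else $m=1$ and it is $\spin(7)$.
\end{lemma}
\begin{proof}
Let $T$ be a $G$-invariant parallel endomorphism field, and let $L=\nabla e_0$ be the shape operator of the orbits. The invariant vector fields are spanned by $e_0$ and $e_1$, which are parallel in the $t$-direction. So $Te_0=\alpha e_0+\beta e_1$ with constants $\alpha,\beta$. Differentiating along a vector $V$ tangent to an orbit gives
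\begin{equation}\label{eq:T}
TLV=\alpha LV+\frac{\beta}{a}\nabla_VZ .
\end{equation}

Suppose $T$ is symmetric. Take $V=e_1$ and pair \eqref{eq:T} with $e_0$. This gives $\beta h_1=-\beta h_1$, so $\beta=0$. As $L$ is invertible on the orbits, $T=\alpha\,\id$. The connected group $G$ preserves each summand of the canonical splitting of the holonomy representation. Taking for $T$ the projection onto a summand, we see that $g$ is irreducible or flat. If $g$ were flat, the radial curvature $-\ddot a/a$ would vanish. But $a$ is not affine: in the ALC case it is bounded and strictly increasing, and in the AC case $\dot a$ runs from $1$ to $\kappa<1$.

Suppose the holonomy is $SU(2m+2)$ or $Sp(m+1)$. The parallel orthogonal complex structures then form a pair of points or a 2-sphere. The group $G$ fixes one of them, since every homomorphism from $Sp(m+1)$ to $SO(3)$ is trivial and $U(1)$ fixes an axis. For this $T$ we have $\alpha=0$ and $\beta=\pm1$. Taking norms in \eqref{eq:T} with $V=e_2$ gives $\dot b=x$. By Lemma \ref{lem:flat}, this fails for large $t$.
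\end{proof}

\subsection{$\spin(7)$}
\begin{lemma}\label{lem:spin}
Let $m=1$. The metrics $\zeta_{(s_1,s_2,0)}$ and $\Gamma_0$ have holonomy $\spin(7)$. The metric $\gamma_{(s_1,s_2,0)}$ has holonomy $\spin(7)$ if and only if $s_2=2s_1$.
\end{lemma}
\begin{proof}
Choose a sign, put $\hat a=\pm a$ and $\xi=\hat a/b$, and replace $e^1$ by $\hat a\sigma_1$. With $\Omega_i=e^{0i}+e^{jl}+c^2\omega_i$, the form $\Phi=\frac12(\Omega_2^2+\Omega_3^2-\Omega_1^2)$ is a Cayley form for $g$. If $d\Phi=0$, then $g$ is Ricci-flat with holonomy contained in $\spin(7)$ \cite[\S10.5]{Joyce}.

Put $\nu=\frac12\omega_i^2$, which is independent of $i$, and $\tau_i=\sigma_j\wedge\sigma_l\wedge\omega_i$. By \eqref{eq:structure}, the forms $\nu$ and $\tau_i$ are closed, and
$$d(\sigma_1\wedge\sigma_2\wedge\sigma_3)=2(\tau_1+\tau_2+\tau_3),\qquad d(\sigma_i\wedge\omega_i)=4\nu+2(\tau_i-\tau_j-\tau_l).$$
Collecting the coefficients of $dt\wedge\nu$, $dt\wedge\tau_1$ and $dt\wedge(\tau_2+\tau_3)$, we find that $d\Phi=0$ means
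$$\frac{d}{dt}c^4=4c^2(2b-\hat a),\qquad \frac{d}{dt}(b^2c^2)=2\hat a(c^2-b^2)+4bc^2,\qquad \frac{d}{dt}(\hat abc^2)=2\hat a(b^2+c^2).$$
Equivalently, $X_1=\xi(2y-1)$, $X_2=2+\xi-2y$ and $X_3=(2-\xi)y$. Thus each solution of
$$\xi'=-2\xi(1+\xi)(1-y),\qquad y'=2y\big(2+\xi-(4-\xi)y\big)$$
with $\xi\neq0$ and $y>0$ gives a curve of \eqref{eq:system} with $x=|\xi|$, $\mu=0$ and holonomy contained in $\spin(7)$. Three critical points of this planar system are relevant.
\begin{itemize}
\item The point $(\xi,y)=(-1,0)$ maps to $P_0$ and has linear part $2\,\id$. So there is a solution with $(y,1+\xi)=(s_1,s_2)e^{2\eta}+O(e^{4\eta})$ for every $(s_1,s_2)$. By \eqref{eq:param}, it gives $\zeta_{(s_1,s_2,0)}$.
\item The point $(-1,\frac15)$ maps to $P_2$ and is a saddle with $\delta\xi'=\frac85\delta\xi$. Its unstable branch in $\xi>-1$ gives the only curve that leaves $P_2$ with $\mu=0$ and $x<1$, which is $\Gamma_0$.
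\item The point $(1,1)$ maps to $P_1$. The line $1-\xi=2(1-y)$ is invariant, with $\xi'=-\xi(1-\xi^2)$. Its segment $0<\xi<1$ gives $\gamma_{(s_1,s_2,0)}$ with $s_2=2s_1$.
\end{itemize}
By Lemma \ref{lem:generic}, all these metrics have holonomy exactly $\spin(7)$.

Conversely, suppose $\gamma_{(s_1,s_2,0)}$ has holonomy $\spin(7)$. Its parallel 4-forms make up a line, on which $G$ acts trivially. So $Z$ preserves the Cayley form, and $\nabla Z\in\mathfrak{spin}(7)$. A maximal torus of $SU(4)$ is maximal in $\spin(7)$. Hence the four angles in \eqref{eq:killing} sum to zero for some choice of signs. All four tend to $1$ as $t\to0$, so for each small $t$,
\begin{equation}\label{eq:angles}
\dot a=x^2\qquad\text{or}\qquad\dot a=x^2(2y-1).
\end{equation}
By \eqref{eq:param}, $x=1-s_2t^2+O(t^4)$ and $y=1-s_1t^2+O(t^4)$. Since $\ricci=0$ at the origin, the volume density $ab^2c^4=a^7x^{-6}y^{-2}$ of the geodesic spheres is $t^7(1+O(t^4))$. Therefore
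$$\dot a=1-\tfrac17(6s_1+18s_2)t^2+O(t^4).$$
One of the equations \eqref{eq:angles} holds along a sequence $t\to0$. The first would give $6s_1+4s_2=0$, which is impossible. The second gives $6s_1+18s_2=14s_1+14s_2$, that is, $s_2=2s_1$.
\end{proof}

Section \ref{sec:crit} and Lemma \ref{lem:complete} give the three families. Lemmas \ref{lem:flat} and \ref{lem:AH} give their asymptotics, and Lemmas \ref{lem:generic} and \ref{lem:spin} give their holonomy. This proves Theorems \ref{thm:zeta}--\ref{thm:Gamma}.

\end{document}
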